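\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Mw}{\mathrm M_w}
\newcommand{\slw}{\mathfrak{sl}_w}
\newcommand{\lot}{\otimes^{\mathbf L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
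\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\newtheorem*{convention}{Convention}

\title[The generalized Auslander-Reiten conjecture fails]{A commutative counterexample to the generalized Auslander-Reiten conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The generalized Auslander-Reiten condition (GARC), or equivalently the symmetric Auslander condition (SAC), is known to hold for many commutative Noetherian rings and to survive many changes of rings. We show that it does not hold in general. Over every algebraically closed field of characteristic zero we construct a commutative complete local algebra $R$ and a non-free finitely generated module $M$ with constant Betti numbers such that $\Ext_R^{>0}(M,R)=0$ and $\Ext_R^{\gg0}(M,M)=0$.

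It follows that (SAC) fails for local factorial domains and for isolated singularities of every depth $d\ge2$. This answers the Noetherian case of a question of Dey, Kumashiro and Sarkar. It also follows that the Auslander-Reiten condition (ARC) is strictly weaker than (SAC) for commutative rings. Our rings are not Cohen-Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

This paper decides whether every commutative Noetherian ring $R$ has the following property.

\begin{condition}[GARC]
If $M$ is a finitely generated $R$-module and $\Ext_R^{\gg0}(M,M\oplus R)=0$, then $\pd_RM<\infty$.
\end{condition}

Celikbas and Takahashi proved that this {\it generalized Auslander-Reiten condition} is equivalent to the {\it symmetric Auslander condition} (SAC) (\cite[Theorem 4.8]{CT}). It implies the condition (ARC) of the Auslander-Reiten conjecture (\cite{AR}). It holds for complete intersections (\cite{AB}). Under the name ``Auslander-Reiten property'', it is established in \cite{AINSW} for Golod rings, rings of codepth at most three, and several other classes.

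Dey, Kumashiro and Sarkar \cite{DKS} showed that (SAC) is unaffected by completion and by factoring out a non-zerodivisor, and that it descends along local homomorphisms of finite flat dimension. In positive depth they proved it equivalent to its constant rank version (SACC). They then asked whether all local factorial domains, or all isolated singularities, of a given depth $d\ge 2$ satisfy (SAC). They observed that a positive answer would give (SAC) for all local rings containing a field (\cite[Question 3.13 and Remark 3.14]{DKS}).

For noncommutative algebras, (GARC) fails by an example of Schulz \cite{Sch}, and a recent preprint \cite{OAI} gives a noncommutative counterexample to (ARC). Over commutative rings, Gasharov and Peeva \cite{GP} found non-periodic modules with constant Betti numbers, and Jorgensen and \c{S}ega \cite{JS} disproved Auslander's conjecture on the vanishing of Ext for pairs of modules. To our knowledge, no commutative ring was known to violate (GARC). Our main result provides one.

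\begin{thm}\label{main}
Let $k$ be an algebraically closed field of characteristic zero. There are a commutative Noetherian complete local $k$-algebra $R$ with residue field $k$ and a finitely generated $R$-module $M$ such that
\[
\Ext_R^{>0}(M,R)=0,\qquad \Ext_R^{\gg0}(M,M)=0,\qquad \pd_RM=\infty .
\]
Moreover, $M$ has constant Betti numbers, and $R$ has depth zero and is flat over $k[x]/(x^2)$. In particular, $R$ satisfies neither {\rm (GARC)} nor {\rm (SAC)}.
\end{thm}

This shows where the theorems of \cite{DKS} stop, and it answers the question above for Noetherian rings.

\begin{thm}[Corollaries \ref{sharp} and \ref{ufd}]
\leavevmode
\begin{enumerate}[\rm(1)]
\item In depth zero, {\rm (SACC)} does not imply {\rm (SAC)}.
\item {\rm (SAC)} does not ascend along flat local homomorphisms.
\item For every $d\ge2$, {\rm (SAC)} fails for some local factorial domain of depth $d$, and for some isolated singularity of depth $d$.
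\item There is a commutative local ring that satisfies {\rm (ARC)} but not {\rm (SAC)}.
\end{enumerate}
\end{thm}

We do not obtain a Cohen-Macaulay example or an example in positive characteristic, and we do not decide (ARC) for commutative rings; see Question \ref{open}.

In Section \ref{sec2} we deform the resolution of $k^w$ over $k[x]/(x^2)$ to a complex whose differentials vary polynomially with the homological degree. As in Schulz's example, the aim is that its syzygies drift apart. The self-extensions of this complex are computed by three-term complexes $C_n$ of finite-dimensional vector spaces, which depend polynomially on $n$. So it suffices to make $C_n$ exact for one even and one odd $n$.

Commutativity creates two obstacles: scalar matrices tend to be cocycles in $C_n$, and the trace tends to detect a cokernel. We remove the first by building $R$ from modules of finite projective dimension over a hypersurface on which the Eisenbud operator is nonzero (for such unliftable modules, compare \cite{Jo}). This is what makes $R$ non-Cohen-Macaulay. We remove the second by using relations that are sums over the edges of a tree with four leaves.

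In Section \ref{sec3} we choose generators and relations for which $C_n$ is exact except at its last term. The method there is in the spirit of functional identities (\cite{BCM}). In Section \ref{sec4} we remove the remaining cokernel by adjoining generators. For this we use the theorem on noncommutative rank (Fact \ref{nc}) and the familiar linearization of rational expressions by Schur complements (\cite{Co}). Section \ref{sec5} contains the consequences. Nothing from \cite{OAI} is used.

\begin{convention}
The field $k$ is algebraically closed of characteristic zero, and unadorned tensor products are over $k$. Graded objects obey the Koszul sign rule, and $[a,b]$ is the graded commutator. We write $\Mw(-)$ for $w\times w$ matrices and $E_{\alpha\beta}$ for matrix units. A {\it color} is an element of $[4]=\{1,2,3,4\}$, and a {\it type} is a subset of $[4]$.

The remaining conditions, for all finitely generated $R$-modules $M$, are as follows.
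\begin{enumerate}
\item[{\bf (ARC):}] $\Ext_R^{>0}(M,M\oplus R)=0$ forces $M$ to be projective.
\item[{\bf (SAC):}] $\Ext_R^{>0}(M,R)=0=\Ext_R^{\gg0}(M,M)$ forces $\Ext_R^{>0}(M,M)=0$.
\item[{\bf (SACC):}] The same as (SAC), for $M$ of constant rank.
\end{enumerate}
\end{convention}

\section{A family of local rings and a three-term complex}\label{sec2}

The goal of this section is Proposition \ref{reduce}, which turns Theorem \ref{main} into a problem of linear algebra. We first describe the rings.

Let $L$ be a vector space with basis $l_0,\dots,l_{16}$. For $1\le i\le16$, let $\mu_i\in\End(L)$ send $l_i$ to $l_{i-1}$ and kill the other basis vectors. Let $\iota_i$ be the $i$th contraction on the exterior algebra $\Lambda$ on $e_1,\dots,e_{16}$. Put
\[
H=L\otimes\Lambda,\qquad \partial=\sum_i\mu_i\otimes\iota_i,\qquad b=\dim H .
\]
We denote the exterior degree of $t\in H$ by $|t|$ and regard it as a homological degree. The elements $t_j=l_j\otimes e_j\wedge\dots\wedge e_1$ satisfy $\partial t_j=t_{j-1}$ for $1\le j\le16$, and $\partial t_0=0$. Fix a homogeneous basis of $H$ containing them.

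For each color $c$ take a copy $H_c$ of $H$, and form the graded-commutative algebra
\[
\cH=\bigotimes_{c}(k\ltimes H_c)=\bigoplus_{S\subseteq[4]}H_S,\qquad H_S=\bigotimes_{c\in S}H_c .
\]
It has a monomial basis. The operator $\partial$ and the copies $\iota_{c,i}$ of $\iota_i$ act on it as odd derivations. For $a\in H_S$ put $\overline a=a\prod_{c\notin S}t_{c,0}\in H_{[4]}$. The map $a\mapsto\overline a$ is injective on each $H_S$ and commutes with $\partial$ and the $\iota_{c,i}$.

Set $T=k[x]/(x^2)$ and $Q=T[[z_{c,i}\mid c\in[4],\ 1\le i\le16]]$. The derivation $x\partial-\sum z_{c,i}\iota_{c,i}$ of $Q\otimes\cH$ has square zero, so it makes $G_S=Q\otimes H_S$ a finite complex of free $Q$-modules. Modulo $x$, this complex is a direct sum of Koszul complexes on a regular sequence. Hence $G_S$ is a resolution of a $T$-flat module. For $S=[4]$ this module is nonzero of finite length.

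\begin{dfn}
A {\it label space} is a finite-dimensional vector space $\cL=\bigoplus_{S\subsetneq[4]}\cL_S$ with a linear map $\Delta\colon\cL\to\cL\otimes\cL$ and a basis of {\it labels}, each having a type and a positive {\it length}. We require that, for a label $y$ of type $S$, the tensor $\Delta y$ is symmetric, lies in $\bigoplus_{S'\sqcup S''=S}\cL_{S'}\otimes\cL_{S''}$, and involves only labels shorter than $y$.

A {\it relation} is a symmetric tensor $r\in\bigoplus_{S\cap S'=\emptyset}\cL_S\otimes\cL_{S'}$ such that $(\Delta\otimes1)r\in\cL^{\otimes3}$ is totally symmetric.
\end{dfn}

Given relations $r_1,\dots,r_s$ with $s\ge1$, consider the complex
\[
\cG=Q\oplus\Big(\bigoplus_S\cL_S^*\otimes G_S\Big)\oplus G_{[4]}^{\,s}.
\]
Define a $Q$-bilinear product on $\cG$ as follows. The first summand contains the identity, the third annihilates the second and third, and
\begin{equation}\label{prod}
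(\lambda\otimes a)(\lambda'\otimes a')=x\,\Delta^*(\lambda\otimes\lambda')\otimes aa'+\big(\langle\lambda\otimes\lambda',r_j\rangle\,\overline{aa'}\big)_{1\le j\le s}.
\end{equation}
Since $x^2=0$, the product of \eqref{prod} with $\lambda''\otimes a''$ is
\[
\big(x\,\langle\lambda\otimes\lambda'\otimes\lambda'',(\Delta\otimes1)r_j\rangle\,\overline{aa'a''}\big)_j .
\]
So the product is associative, by the definition of a relation. Thus $\cG$ is a commutative DG $Q$-algebra quasi-isomorphic to the ring
\[
R=R(\cL;r_1,\dots,r_s):=\mathrm H_0(\cG).
\]
The ring $R$ is module-finite over $Q$, and it maps onto $Q$ with nilpotent kernel. Hence it is complete local with residue field $k$. It is flat over $T$, and it has depth zero because of the third summand.

Next we describe the operators from which the module is built. For $m\in\ZZ$, let $\DD^m$ be the space of operators
\[
\eta^j\mapsto g(j)\eta^{j+m}\quad\text{on }k[\eta,\eta^{-1}],
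\]
where $g\colon\ZZ\to k$ is a polynomial on the even integers and a polynomial on the odd integers. We call $g$ the {\it symbol}. The graded algebra $\DD=\bigoplus_m\DD^m$ contains the following elements:
\[
\begin{array}{c|cccc}
&\eta&\theta&\pi_1&\pi_2\\ \hline
\text{degree}&1&1&-1&-2\\
\text{symbol}&1&(-1)^j&(1-(-1)^j)/2&\lfloor j/2\rfloor
\end{array}
\]
One checks directly that $\pi_1^2=0$ and
\[
[\eta,\theta]=[\pi_1,\pi_2]=0,\quad[\eta,\pi_1]=[\theta,\pi_1]=1,\quad-[\eta,\pi_2]=[\theta,\pi_2]=\pi_1 .
\]
Let $\Pi$ be the graded-commutative subalgebra generated by $\pi_1$ and $\pi_2$.

\begin{lem}\label{ops}
The following hold.
\begin{enumerate}[\rm(1)]
\item The map $[\eta,-]\colon\DD^m\to\DD^{m+1}$ is surjective with kernel $k\theta^m$. It maps $\Pi^{-j-1}$ bijectively onto $\Pi^{-j}$ for $j\ge0$.
\item The map $[\pi_2,-]\colon\DD^m\to\DD^{m-2}$ is bijective for $m\ge2$.
\end{enumerate}
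\end{lem}

\begin{proof}
(1): On symbols, the map is $g(j)\mapsto g(j)-(-1)^mg(j+1)$. This gives the first assertion. The second follows from $[\eta,\pi_2^l]=-l\pi_1\pi_2^{l-1}$ and $[\eta,\pi_1\pi_2^l]=\pi_2^l$.

(2): Fix $e\in\{0,1\}$ and write $G(i)=g(2i+e)$. The map is $G(i)\mapsto(i+m')G(i)-iG(i-1)$, where $m'=\lfloor(m+e)/2\rfloor\ge1$. It preserves the degree $d$ of a polynomial and multiplies the leading coefficient by $m'+d\ne0$.
\end{proof}

Put $\cB=\cH\otimes\DD=\bigoplus_S\cB_S$, where $t\otimes f$ has degree $\deg f-|t|$. The map $\nabla=\partial+[\eta,-]$ is a derivation of degree one, and we put $\cE=\ker\nabla=\bigoplus_S\cE_S$. Superscripts denote degrees, and $\cE_c$ stands for $\cE_{\{c\}}$. The {\it components} of $\sum t\otimes f_t$, written in the monomial basis, are the $f_t$. The {\it leading part} is the sum of the nonzero terms with $|t|$ maximal.

By Lemma \ref{ops}(1) and descending induction on $|t|$, every $a\in\cB$ has a unique preimage $h(a)$ under $\nabla$ all of whose components have symbol zero at $j=0$. The map $h$ does not increase the maximal value of $|t|$. We apply $\nabla$, $h$ and $a\mapsto\overline a$ to matrices entrywise.

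In the same way, for each homogeneous $t\in H_S$ there is a unique element $\hat t\in\cE_S^{-|t|}\cap(\cH\otimes\Pi)$ with leading part $t\otimes1$. These elements graded-commute, and $\hat t\,\hat t'=\widehat{tt'}$. The elements $\hat t\,\theta^{n+|t|}$, for monomials $t\in H_S$, form a basis of $\cE_S^n$. In each color we have
\begin{equation}\label{tau}
\tau_c:=\hat t_{c,2}=t_{c,2}\otimes1+t_{c,1}\otimes\pi_1+t_{c,0}\otimes\pi_2,\qquad[\theta,\tau_c]=-\hat t_{c,1}.
\end{equation}

\begin{lem}\label{tensor}
For $c\notin S$, multiplication $\cE_c^1\otimes\cE_S^n\to\cE_{S\cup\{c\}}^{n+1}$ is bijective. Suppose that, for every color $c$, a subspace $W\subseteq\cE_{[4]}^{n+1}$ has the form $\cE_c^1\cdot W_c$ with $W_c\subseteq\cE^n_{[4]\setminus\{c\}}$. Then $W=0$ or $W=\cE_{[4]}^{n+1}$.
\end{lem}

\begin{proof}
On leading parts, multiplication is $H_c\otimes H_S\cong H_{S\cup\{c\}}$, up to signs depending only on degrees. This proves the first assertion. It also shows that the space of leading parts of $W$ is a subspace of $H_{[4]}$ stable under $\End(H_c)$ for every $c$. Such a subspace is zero or everything.
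\end{proof}

\begin{dfn}
A {\it realization} of $\cL$ is a type-preserving linear map $\rho\colon\cL\to\Mw(\cB^1)$ such that
\[
\nabla\rho(y)+\rho\langle\Delta y\rangle=0\quad(y\in\cL),\qquad\text{where }\rho\langle y\otimes y'\rangle=\rho(y)\rho(y').
\]
A relation $r$ {\it holds} if $\overline{\rho\langle r\rangle}=0$. For $n\ge0$, let $\Def_n(\cL)$ be the space of type-preserving linear maps $\delta\colon\cL\to\Mw(\cB^{n+1})$ such that
\[
\nabla\delta(y)+\delta\langle\Delta y\rangle=0\quad(y\in\cL),\qquad\text{where }\delta\langle y\otimes y'\rangle=[\rho(y),\delta(y')].
\]
\end{dfn}

For every relation $r$ we have $\nabla\rho\langle r\rangle=0$, because $(\Delta\otimes1)r=(1\otimes\Delta)r$. By induction on length, an element of $\Def_n(\cL)$ is freely determined by the values at $j=0$ of the symbols of its components. Hence
\begin{equation}\label{dimdef}
\dim\Def_n(\cL)=w^2\sum_Sb^{|S|}\dim\cL_S .
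\end{equation}
If $r_1,\dots,r_s$ hold, we consider the sequence
\[
C_n\colon\quad0\to\Mw(\cE_\emptyset^n)\xrightarrow{\ f\mapsto[\rho(-),f]\ }\Def_n(\cL)\xrightarrow{\ \delta\mapsto(\overline{\delta\langle r_j\rangle})_j\ }\Mw(\cE_{[4]}^{n+2})^s\to0 .
\]
Step 2 of the next proof, which does not use exactness, shows that $C_n$ is a well-defined complex.

\begin{prop}\label{reduce}
Let $\rho$ be a realization of $\cL$ for which $r_1,\dots,r_s$ hold. Suppose that $C_n$ is exact for one even and one odd $n\ge0$. Then $R(\cL;r_1,\dots,r_s)$ has a module $M$ as in Theorem \ref{main}.
\end{prop}

\begin{proof}
{\it Step 1: $C_n$ is exact for all $n\gg0$.}
Use the values of the symbols at $j=0$ as coordinates on the three terms of $C_n$. The equations defining these terms express a symbol at $j+1$ by three kinds of data:
\begin{itemize}
\item symbols for the same label at $j$;
\item symbols for shorter labels at points $j+i$;
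\item symbols of $\rho$ at points $j+i$ and $j+n+i$.
\end{itemize}
Here $i\ge0$ is bounded independently of $n$, and the signs depend only on the parity of $n$. So, on each parity class, the value of a symbol at a fixed $j\ge0$ is a linear form in the coordinates with coefficients polynomial in $n$. The matrices of $C_n$ involve finitely many such values, so they too are polynomial in $n$. Exactness amounts to the nonvanishing of minors, and therefore holds for all but finitely many $n$.

{\it Step 2: a DG module with bounded self-extensions.}
Put $\cA=\cG/(z_{c,i})\cG$. This is a finite-dimensional DG $T$-algebra with differential $x\partial$. Let $P=k^w\otimes\big(k[\eta,\eta^{-1}]/\eta k[\eta]\big)$, with $\eta^{-j}$ in homological degree $j\ge0$. The algebra $\Mw(\DD^{\ge0})$ acts faithfully on $P$. Regard
\[
\beta=\sum_{y\text{ label}}y^*\otimes\rho(y)
\]
as an element of degree one of $\cA\otimes\End(P)$. By \eqref{prod} and the hypotheses on $\rho$, we have $x\nabla\beta+\beta^2=0$. So $x\partial+x\eta+\beta$ makes $F=\cA\otimes P$ a semifree DG $\cA$-module.

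Filter $\cA$ by its three summands, then by the length of labels, then by homological degree. This yields a finite filtration by DG ideals whose quotients are shifts of $T$. The complex $F\otimes_\cA T=(T\otimes P,x\eta)$ is the minimal resolution of $k^w$ over $T$, and $T$ is self-injective. Hence $F$ and $\Hom_\cA(F,\cA)$ have finite-dimensional homology.

Write $\cA=T\otimes A$, with $A$ the evident graded vector space. The differential of $\End_\cA(F)=T\otimes A\otimes\End(P)$ has the form
\[
a+xa'\mapsto D_0a+x(\nabla'a+D_0a').
\]
Here $D_0$ is $[\beta,-]$ computed modulo $x$, and $\nabla'$ is the sum of $\nabla$ and the contribution of $\Delta^*$ in \eqref{prod} to $[\beta,-]$. So $\End_\cA(F)$ is, up to shift, the cone of $\nabla'$ on the complex $(A\otimes\End(P),D_0)$.

The map $\nabla'$ is triangular with diagonal entries $\pm[\eta,-]$. For $m\ge0$, the map $[\eta,-]\colon\End^m(P)\to\End^{m+1}(P)$ is surjective with kernel $\Mw(k)\theta^m$, just as on $\Mw(\DD^m)$. So, in nonnegative degrees, $\nabla'$ is surjective and its kernel lies in $A\otimes\Mw(\DD)$. In degrees at least two, $\End_\cA(F)$ therefore has the cohomology of $(\ker\nabla',D_0)$. By the definitions, $C_n$ is the direct summand of the latter complex in degrees $n,n+1,n+2$, and these summands exhaust it in degrees at least two. By Step 1, $\RHom_\cA(F,F)$ is bounded.

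{\it Step 3: passing to $R$.}
Let $K$ be the Koszul DG algebra of the $z_{c,i}$ over $\cG$. The maps $K\to\cA$ and $\cG\to R$ are quasi-isomorphisms. So we may view $F$ as a DG $K$-module, and as an $R$-complex with homology of finite length.

The DG algebra $K\otimes_\cG K$ is an exterior algebra over $K$ on cycles, namely the differences of the two sets of Koszul variables. Hence it has a finite filtration by DG ideals whose quotients are shifts of the bimodule $K$. So $K\otimes_\cG F$ is built from finitely many shifts of $F$. By adjunction and Step 2, the complexes $\RHom_\cG(F,F)$ and $\RHom_\cG(F,K)$ are bounded. The latter is the Koszul complex of the $z_{c,i}$ on $\RHom_R(F,R)$, so $\RHom_R(F,R)$ is bounded by Nakayama's lemma.

Since $K\otimes_\cG Q\simeq T$, we also have
\[
F\lot_RQ\simeq F\otimes_\cA T\simeq k^w .
\]
Hence the Betti numbers of $F$ over $R$ are those of $k^w$ over the singular hypersurface $Q$. They are eventually constant and nonzero. Let $M$ be the cokernel of a sufficiently high differential in the minimal $R$-free resolution of $F$. Then $M$ has constant nonzero Betti numbers and $\Ext_R^{>0}(M,R)=0$. A shift of $M$ is the cone of a map from a perfect complex to $F$, so $\Ext_R^{\gg0}(M,M)=0$.
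\end{proof}

\section{A rigid system of labels}\label{sec3}

In this section we construct a label space $\cL^0$ for which $C_n$ can be made exact at its first two terms (Proposition \ref{rigid}). Throughout, $n\ge64$ and $w\ge16$. We begin with two vanishing lemmas.

\begin{lem}\label{probe}
Let $c$ be a color.
\begin{enumerate}[\rm(1)]
\item If $J\subset\ZZ$ has at most eight elements, then there is $\varphi\in\cE_c^1$ whose $t_{c,0}$-component has a symbol vanishing exactly on $J$.
\item Let $c\notin S$ and $a,a'\in\Mw(\cB_S^{n+1})$. If $\varphi a=a'\varphi$ for all $\varphi\in\cE_c^1$, then $a=a'=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Let $f\in\DD^1$ have symbol $(-1)^j\prod_{i\in J}(j-i)$. Two applications of $[\eta,-]$ lower the degree of the polynomial factor by one, and $[\eta,-]$ kills the powers of $\theta$. Hence $[\eta,-]^{17}f=0$. With suitable signs, $\varphi=\sum_{i=0}^{16}\pm t_{c,i}\otimes[\eta,-]^if$ lies in $\cE_c^1$.

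(2): Fix $j$ and take $\varphi$ as in (1) for $J=\{j\}$. Consider the components of $\varphi a=a'\varphi$ at monomials divisible by $t_{c,0}$, and apply them to $\eta^j$. The right side vanishes. The left side gives nonzero multiples of the symbols of $a$ at $j$, since the components of $a$ have positive degree. So $a=0$, and then $a'=0$.
\end{proof}

Suppose that $w=\nu w'$ with $\nu\ge16$, and view $w\times w$ matrices as $\nu\times\nu$ block matrices. A {\it block element} of color $c$ is an element of $\Mw(\cE_c^1)$ supported in one block $(\alpha,\beta)$; we call $\alpha,\beta$ its {\it indices}. A {\it probe} is a block element $(E_{\gamma\kappa}\otimes1_{w'})\varphi$ with $\gamma\ne\kappa$ and $\varphi\in\cE_c^1$. A tuple of block elements is {\it fresh at $\gamma$} if it contains such a probe and $\gamma$ is not an index of any other member.

\begin{lem}\label{FI}
Let $\emptyset\ne I\subseteq S\subseteq[4]$. For $c\in I$, let $X_c\subseteq\Mw(\cE_c^1)$ be a subspace that is spanned by block elements and contains all probes of color $c$, and let
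\[
b_c\colon\bigotimes_{l\in I\setminus\{c\}}X_l\to\Mw(\cB^{n+1}_{S\setminus\{c\}})
\]
be linear. Suppose that, whenever $(u_c)_{c\in I}\in\prod X_c$ is fresh at $\gamma$, the blocks $(\gamma,\beta)$ with $\beta\neq\gamma$ of
\begin{equation}\label{fisum}
\sum_{c\in I}\big[u_c,\ b_c\big((u_l)_{l\ne c}\big)\big]
\end{equation}
vanish. Then all $b_c$ are zero.
\end{lem}

\begin{proof}
Suppose that $b_{c_0}$ is nonzero on a tuple of block elements, which we call the original elements. Choose a monomial $\prod_{l\in S\setminus\{c_0\}}s_l$, with $s_l\in H_l$, and an integer $j_0$ such that this value has a nonzero symbol at $j_0$ in that component. For $A\subseteq I\setminus\{c_0\}$ put
\[
j_A=j_0+\sum_{l\in A}(1+|s_l|).
\]
Let $J$ be the set of all $j_A$. It has at most eight elements and lies in $[j_0,j_0+51]$. For each color $c$, choose $\varphi_c$ as in Lemma \ref{probe}(1).

Consider the following statement about $A\subseteq I\setminus\{c_0\}$ and $c\in A\cup\{c_0\}$, where $A'=(A\cup\{c_0\})\setminus\{c\}$.
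\begin{quote}
There are probes $u_l$ with coefficient $\varphi_l$, for $l\in A'$, with the following property. Evaluate $b_c$ on them and on the original elements of the other colors. Then the component at the monomial with factors $t_{l,0}$ for $l\in A'$, and $s_l$ otherwise, has a nonzero symbol at $j_A$.
\end{quote}
It holds for $(\emptyset,c_0)$. Assume it for $(A,c)$, and let $(\kappa,\beta)$ be a block in which that symbol is nonzero. Choose $\gamma$ different from $\kappa$, from $\beta$, and from the indices of the $u_l$ with $l\neq c$. Put $u_c=(E_{\gamma\kappa}\otimes1)\varphi_c$.

Multiply the monomial by $t_{c,0}$, and examine the symbol at $j_A$ of the $(\gamma,\beta)$ block of that component of \eqref{fisum}.
\begin{itemize}
\item The term $u_cb_c$ contributes a nonzero value. Indeed, the symbol of $\varphi_c$ is evaluated at a point at least $j_0+n+1$, which is outside $J$.
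\item The terms $u_lb_l$ with $l\ne c$ contribute nothing, by the choice of $\gamma$.
\item The terms $b_lu_l$ with $l\in A\cup\{c_0\}$ contribute nothing, since $j_A\in J$.
\end{itemize}
So some $b_lu_l$ with $l\in I\setminus(A\cup\{c_0\})$ contributes. The $s_l$-component of $u_l$ has degree $1+|s_l|$, so the statement holds for $(A\cup\{l\},l)$. As $A$ cannot grow forever, we have a contradiction.
\end{proof}

We now define $\cL^0$ and its realization. Write $y\cdot y'=y\otimes y'+y'\otimes y$.

The labels of length one are the elements $E_{\alpha\beta}\varphi$, where $\varphi$ runs through a basis of $\cE_S^1$ and $S\subsetneq[4]$. We allow $\alpha=\beta$ only when $|S|=1$. On these labels $\Delta=0$ and $\rho$ is the inclusion. A {\it leaf} of color $c$ is an element of $\Mw(\cE_c^1)\subseteq\cL^0$.

The other labels are the formal expressions $u_1\circ u_2$ and $(u_1\circ u_2)\circ u_3$, of lengths two and three, where the $u_i$ are labels that are leaves of distinct colors. The operation $\circ$ is commutative, and we extend it multilinearly. We put
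\[
\Delta(y\circ y')=y\cdot y',\qquad\rho(y\circ y')=-h[\rho(y),\rho(y')].
\]
This is a realization.

For leaves of distinct colors, the {\it tree relations} are
\begin{gather*}
r(u_1,u_2)=u_1\cdot u_2,\\
r(u_1,u_2,u_3)=u_1\cdot(u_2\circ u_3)+u_2\cdot(u_3\circ u_1)+u_3\cdot(u_1\circ u_2),\\
\begin{split}
r(u_1,u_2,u_3,u_4)={}&(u_1\circ u_2)\cdot(u_3\circ u_4)\\
&+u_1\cdot(u_2\circ(u_3\circ u_4))+u_2\cdot(u_1\circ(u_3\circ u_4))\\
&+u_3\cdot(u_4\circ(u_1\circ u_2))+u_4\cdot(u_3\circ(u_1\circ u_2)).
\end{split}
\end{gather*}
Each is a sum over the edges of a trivalent tree. Applying $\Delta\otimes1$ gives the sum, over the internal vertices, of the symmetrized tensor of the three branches. So these are relations, although they need not hold. Every leaf and every label of length two or three is the partner of a leaf in one of them.

\begin{prop}\label{rigid}
The map $\Mw(\cE_\emptyset^n)\to\Def_n(\cL^0)$ is injective. Its image consists of those $\delta$ such that $\overline{\delta\langle r\rangle}=0$ for every relation $r$ that holds.
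\end{prop}

\begin{proof}
Injectivity follows from Lemma \ref{probe}(2), and the image satisfies the stated condition because $C_n$ is a complex. Conversely, let $\delta$ satisfy the condition.

Adjoin a graded-central element $\varepsilon$ of degree $-n$ with $\varepsilon^2=0$. Put $\dot y=\varepsilon\delta(y)$ and $\tilde y=\rho(y)+\dot y$. For a symmetric tensor $r=\sum y\otimes y'$ we have
\[
\sum\tilde y\tilde y'=\rho\langle r\rangle+(-1)^n\varepsilon\,\delta\langle r\rangle .
\]
So any identity $\sum[g_i,g_i']=0$ among labels of length one, of disjoint types with a fixed union, remains true for the $\tilde g_i$ and $\tilde g_i'$. We may conjugate all $\tilde y$ by $1+f$ with $f\in\varepsilon\Mw(\cE_\emptyset^n)$, since this changes $\delta$ by an element of the image. We show that after such conjugations $\delta=0$. Steps 1--3 involve only off-diagonal matrix units.

{\it Step 1: we may assume that $(E_{\alpha\beta}\varphi)^\sim$ is supported in the entry $(\alpha,\beta)$.}
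Let $g=E_{\alpha\beta}\varphi$ and $u=E_{\gamma\kappa}\varphi'$ have disjoint types, with $\gamma\ne\beta$ and $\kappa\ne\alpha$. Then $gu=ug=0$. The $(\gamma,\lambda)$ entry of $[\tilde g,\tilde u]=0$ reads
\begin{equation}\label{entry}
1_{\lambda=\kappa}\,\dot g_{\gamma\gamma}\varphi'+1_{\lambda=\beta}\,\dot u_{\gamma\alpha}\varphi+1_{\gamma=\alpha}\,\varphi\dot u_{\beta\lambda}+\varphi'\dot g_{\kappa\lambda}=0 .
\end{equation}
First let $\gamma\ne\alpha$. Taking $\lambda\notin\{\beta,\kappa\}$ and $\varphi'=\theta$ gives $\dot g_{\kappa\lambda}=0$. Taking $\lambda=\kappa\ne\beta$, with $\varphi'$ of a color outside the type of $g$, gives $\dot g_{\kappa\kappa}=0$ by Lemma \ref{probe}(2). In particular $\dot g_{\gamma\gamma}=0$, so the case $\lambda=\beta$ gives
\begin{equation}\label{entry2}
\dot u_{\gamma\alpha}\varphi+\varphi'\dot g_{\kappa\beta}=0 .
\end{equation}
With $\varphi'=\theta$ this says that $\dot g_{\kappa\beta}=f_{\kappa\alpha}\varphi$, where $f_{\kappa\alpha}=-\theta^{-1}\dot u_{\gamma\alpha}\in k\varepsilon\theta^n$. This element does not depend on $\beta$ or $\varphi$, and hence not on $\gamma$.

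Put $f=\sum_{\kappa\ne\alpha}f_{\kappa\alpha}E_{\kappa\alpha}$. Conjugation by $1+f$ replaces $\dot g$ by $\dot g-fg+gf$. After it, every $\dot g$ is supported in the row of $g$. Now take $\varphi=\theta$. Then \eqref{entry2} gives $\dot u_{\gamma\alpha}=0$ for $\alpha\notin\{\gamma,\kappa\}$. Finally, \eqref{entry} with $\gamma=\alpha$ and $\lambda=\beta\ne\kappa$ gives $\dot u_{\gamma\gamma}=0$.

{\it Step 2: we may assume that $(E_{\alpha\beta}\varphi)^\sim=E_{\alpha\beta}\tilde\varphi$ with $\tilde\varphi$ independent of $\alpha,\beta$.}
Write $(E_{\alpha\beta}\varphi)^\sim=E_{\alpha\beta}\varphi_{\alpha\beta}$. For distinct $\alpha,\beta,\gamma$ we have
\begin{equation}\label{bracket}
[E_{\alpha\beta}\varphi,E_{\beta\gamma}\varphi']=E_{\alpha\gamma}\varphi\varphi'.
\end{equation}
So $\varphi_{\alpha\beta}\varphi'_{\beta\gamma}$ is independent of $\beta$ when the types are disjoint. Write $\theta_{\alpha\beta}=\theta(1+a_{\alpha\beta})$ with $a_{\alpha\beta}\in k\varepsilon\theta^n$. Then $(-1)^na_{\alpha\beta}+a_{\beta\gamma}$ is independent of $\beta$. Hence $a_{\alpha\beta}=p_\alpha-(-1)^np_\beta+a$ for some $p_\alpha,a\in k\varepsilon\theta^n$.

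After conjugation by $1+(-1)^n\sum p_\alpha E_{\alpha\alpha}$, all $\theta_{\alpha\beta}$ are equal. Taking one of the two factors to be $\theta$ now shows that $\varphi_{\alpha\beta}$ is independent of $\beta$ and of $\alpha$.

{\it Step 3: we may assume that $\tilde\varphi=\varphi$.}
By \eqref{bracket}, the map $\varphi\mapsto\tilde\varphi$ preserves all identities $\sum\varphi_i\varphi'_i=0$ among elements of disjoint types with a fixed union. Extend it to $\cE_S=\bigoplus_j\cE_S^1\theta^j$, for $S\subsetneq[4]$, by $(\varphi\theta^j)^\sim=\tilde\varphi\,\tilde\theta^j$. Every product $\varphi\varphi'$ can be written as $\psi\theta$ with $\psi$ of degree one. So the extension is multiplicative on disjoint types whose union is not $[4]$. Thus $Da=\tilde a-a$ obeys the Leibniz rule there.

Let $c\neq4$ and let $t\in H_c$ be homogeneous. From $[\hat t,\tau_4]=0$ we get $[D\hat t,\tau_4]+[\hat t,D\tau_4]=0$. By \eqref{tau}, the coefficient of $t_{4,0}$ in this identity is
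\[
[D\hat t,\pi_2]+[\hat t,g]=0,
\]
where $g\in\varepsilon\DD^{n-2}$ is the $t_{4,0}$-component of $D\tau_4$. By Lemma \ref{ops}(2) there is $f\in\varepsilon\DD^n$ with $[f,\pi_2]=g$. Then $D\hat t-[f,\hat t]$ commutes with $\pi_2$. Its components lie in $\varepsilon\DD^{\ge2}$, so $D\hat t=[f,\hat t]$ by the same lemma.

Applying $\nabla$ gives $[[\eta,f],\hat t]=0$. For $\hat t=\tau_c$ this shows that $[\eta,f]$ commutes with $\pi_2$, so $[\eta,f]=0$. Hence $f\in\varepsilon\cE_\emptyset^n$. After conjugation by the scalar matrix $1+f$, we have $D\hat t=0$ in the colors $1,2,3$.

For $t\in H_4$ we now obtain $[D\hat t,\tau_1]=0$. From $[\theta,\tau_1]=-\hat t_{1,1}$ we obtain $[D\theta,\tau_1]=0$. By Lemma \ref{ops}(2) again, $D\hat t=0$ and $D\theta=0$. These elements and $\theta^{-1}$ generate $\cE$, so $D=0$.

{\it Step 4: the remaining labels.}
We know that $\delta$ vanishes on all off-diagonal labels of length one. For $m=2,3,4$ in turn, we show that it vanishes on the partners of the leaves in the tree relations $r=r(u_1,\dots,u_m)$.

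Fix the colors of the $u_i$, and let $S$ be their union. The edge $(u_1\circ u_2)\cdot(u_3\circ u_4)$ contributes nothing to $\delta\langle r\rangle$, by the case $m=3$. For $m\ge3$, $\delta$ vanishes on all leaves by the case $m=2$. So $\delta\langle r\rangle$ has the form \eqref{fisum}, where the $b_c$ are the values of $\delta$ on the partners of the leaves. We use blocks of size one.

Suppose that $(u_i)$ is fresh at $\gamma$. The element $\rho\langle r\rangle\in\Mw(\cE_S^2)$ is a combination, with coefficients in $\cB_S$, of the products of the matrix units of the $u_i$ in various orders. Such a product vanishes unless the probe comes first. So $\rho\langle r\rangle$ is off-diagonal.

By \eqref{bracket} and Lemma \ref{tensor}, we can write $\rho\langle r\rangle=\sum[g_i,g_i']$ with $g_i,g_i'$ off-diagonal of length one. Then the relation $r-\sum g_i\cdot g_i'$ holds. Since $\delta$ kills the $g_i$ and $g_i'$, we get $\delta\langle r\rangle=0$. Lemma \ref{FI} completes the induction, and $\delta=0$.
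\end{proof}

\section{Removing the cokernel}\label{sec4}

Here we prove Theorem \ref{main} by adjoining to $\cL^0$ labels on which $\rho$ is zero. Put $Z=\Mw(\cE_{[4]}^{n+2})$, so that $\dim Z=b^4w^2$.

A {\it supplement} consists of a set of new labels and a vector space of relations. We require that each term of these relations, and of $\Delta y$ for a new label $y$, has one new factor and one factor in $\cL^0$. We extend $\rho$ by zero, so all these relations hold.

Adjoining a supplement adds to $\Def_n(\cL^0)$ a direct summand $Y$, consisting of the $\delta$ that vanish on $\cL^0$. Its relations give a space $\cO\subseteq\Hom(Y,Z)$ of operators $\delta\mapsto\overline{\delta\langle r\rangle}$. For a subspace $Z'\subseteq Z$ we put
\[
Y(Z')=\{\delta\in Y\mid\cO\delta\subseteq Z'\}.
\]

Fix an integer $p$, to be specified below. Let $w'$ be a power of two such that
\[
w'\ge1+pb+(pb)^2+(pb)^3\quad\text{and}\quad w^2>8b^4+2,\qquad\text{where }w=16w'.
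\]
We use $16\times16$ block matrices. Choose a decomposition $k^{w'}=V_0\oplus V_1\oplus V_2\oplus V_3\oplus V'$ with $V_i=(k^{pb})^{\otimes i}$. For $c=1,2,3$ and $1\le a\le pb$, let $A_{c,a}\colon V_c\to V_{c-1}$ contract the last factor with the $a$th coordinate function. Extend it by zero and place it in the block $(1,1)$. Let $X_c$ be spanned by the probes of color $c$ and the spaces $A_{c,a}\cE_c^1$.

Let $\Gamma$ be the finite group of automorphisms of the algebra $\Mw(k)$ that permute the Pauli matrices up to fourth roots of unity (the projective Clifford group). Then $\slw$ is a nontrivial irreducible $\Gamma$-module. Indeed, the Pauli matrices form a basis of $\Mw(k)$ on which conjugation by Pauli matrices acts through distinct characters. Moreover, $\Gamma$ is transitive on the non-scalar ones up to scalars, because every symplectic automorphism of their index space $\mathbb F_2^{2\log_2w}$ lifts to $\Gamma$.

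We use the following supplements.
\begin{enumerate}[\rm(a)]
\item For each color $c$: one label $v$ of type $[4]\setminus\{c\}$, with $\Delta v=0$, and the relations $u\cdot v$ for all leaves $u$ of color $c$. Its space is $Y_c=\Mw(\cE^{n+1}_{[4]\setminus\{c\}})$, and its operators are the maps $[u,-]$.
\item One label $v$ of type $\emptyset$, with $\Delta v=0$, and the relations $u\cdot v$ for all leaves $u$ of color $1$. Its space $Y_0$ has dimension $w^2$.
\item For each $g\in\Gamma$: a label $v$ of type $\{4\}$, with $\Delta v=0$, and the labels
\[
u\circ v,\qquad u\circ(u'\circ v),\qquad(u\circ u')\circ v,
\]
where $u,u'$ have distinct colors and run through bases of the spaces $gX_c$, $c\le3$. Again $\Delta(y\circ y')=y\cdot y'$. The relations are spanned by all tree relations whose leaves are $v$ and one, two or three elements of the $gX_c$ of distinct colors. Its space is denoted by $Y_g$.
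\end{enumerate}
The group $\Gamma$ acts on $Z$, preserves (a) and (b), and permutes the supplements (c). Since $\dim X_c\le(256+pb)b$, formula \eqref{dimdef} gives $\dim Y_g\le Cp^2w^2$, where $C$ depends only on $b$.

Set $\epsilon=1/(8b^4)$, and choose $p$ so that $2C/p<\epsilon b^4$. Assign the weights
\[
m_c=\frac{(1-\epsilon)b}{4}\quad(c\in[4]),\qquad m_g=\frac{2}{p^3|\Gamma|}\quad(g\in\Gamma).
\]
Then $\sum_cm_c\dim Y_c=(1-\epsilon)\dim Z$ and $\sum_gm_g\dim Y_g<\epsilon\dim Z$. So there is a rational number $m_0>0$ with $\sum_im_i\dim Y_i=\dim Z$, where $i$ runs through all the supplements. None of these choices depends on $n$. Put
\[
\omega(Z')=\sum_im_i\dim Y_i(Z').
\]

The next lemma is the reason for using trees with four leaves.

\begin{lem}\label{trace}
For $n\gg0$, each supplement {\rm(c)} has $p^3$ relations $r_{\mathbf i}$ such that the map
\[
Y_g\to(\cE_{[4]}^{n+2})^{p^3},\qquad\delta\mapsto(\tr\delta\langle r_{\mathbf i}\rangle)_{\mathbf i}
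\]
is surjective.
\end{lem}

\begin{proof}
We may assume that $g=1$. For a basis element $s$ of $H_c$, put $\varphi_s=\hat s\,\theta^{1+|s|}\in\cE_c^1$. Index the $A_{c,a}$ by the pairs $a=(i,s)$, where $1\le i\le p$ and $s$ is a basis element of $H_c$. For $\mathbf i=(i_1,i_2,i_3)$ put
\[
r_{\mathbf i}=\sum_{s_1,s_2,s_3}r(u_1,u_2,u_3,v),\qquad u_c=A_{c,(i_c,s_c)}\varphi_{s_c}.
\]

Fix $\mathbf i$ and basis elements $s_c\in H_c$ for $c=1,\dots,4$. Let $B\colon V_0\to V_3$ be the basis vector dual to $A_{1,(i_1,s_1)}A_{2,(i_2,s_2)}A_{3,(i_3,s_3)}$, placed in the block $(1,1)$. Define $\delta\in Y_g$ by
\[
\delta(v)=B\,\hat s_4\theta^{n+1+|s_4|},\qquad\delta(y\circ y')=-h[\rho(y),\delta(y')]\quad\text{if $y'$ contains $v$}.
\]
A product of $B$ and three matrices $A_{c,a_c}$ has nonzero trace only if $a_c=(i_c,s_c)$ for all $c$ and the cyclic order is $A_1,A_2,A_3,B$. In that case the trace is one. So $\tr\delta\langle r_{\mathbf i'}\rangle=0$ for $\mathbf i'\ne\mathbf i$, and only one summand of $r_{\mathbf i}$ contributes to $\Theta:=\tr\delta\langle r_{\mathbf i}\rangle$.

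All monomials in $\Theta$ other than $s_1s_2s_3s_4$ have smaller homological degree. It therefore suffices to show that the component of $\Theta$ at $s_1s_2s_3s_4$ is nonzero, for then these elements $\Theta$ form a basis of $\cE_{[4]}^{n+2}$. That component is computed from leading parts, and we evaluate its symbol at $0$. A product whose right factor is a value of $h$ has symbol zero there. What remains is
\[
\rho\big((u_1\circ u_2)\circ u_3\big)\,\delta(v)\quad\text{and}\quad\pm\delta(y_c)\,u_c\quad(c=1,2,3),
\]
where $y_c$ is the partner of $u_c$.

In the first term, the coefficient of $A_1A_2A_3$ is $\pm h(h(\varphi_{s_1}\varphi_{s_2})\varphi_{s_3})$. The leading component of $h(\varphi_{s_1}\varphi_{s_2})$ is $\pm\theta^a\pi_1$ for some $a$. By the commutation rules preceding Lemma \ref{ops}, the leading component of $h(h(\varphi_{s_1}\varphi_{s_2})\varphi_{s_3})$ is then
\[
\pm\theta^{a'}\pi_2+e\,\theta^{a'-1}\pi_1
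\]
for some $a'$ and some $e\in\{0,1,-1\}$. Its symbol is evaluated at $n+1+|s_4|$. So the first term contributes an integer of absolute value at least $n/2-1$.

In the other three terms, $\delta(y_c)$ is evaluated at the point $1+|s_c|\le17$. It is obtained by at most two applications of $h$ from products of leading components whose symbols take values in $\{0,1,-1\}$. Evaluating $h$ at a point $j\ge0$ adds up $j$ values with signs. So these terms contribute integers that are bounded independently of $n$. Hence the total is nonzero for $n\gg0$.
\end{proof}

\begin{prop}\label{stable}
For $n\gg0$, we have $Y_i(0)=0$ for all $i$, and $\omega(Z')<\dim Z'$ for every subspace $0\ne Z'\subsetneq Z$.
\end{prop}

\begin{proof}
Write $E=\cE_{[4]}^{n+2}$. We first treat $\Gamma$-invariant subspaces. They have the form $Z'=(\slw\otimes W)\oplus(1\otimes W')$ with $W,W'\subseteq E$.

{\it Case $W=0$.} Then $Z'$ consists of scalar matrices, and we claim that all $Y_i(Z')$ vanish. For (a) and (b), this is Lemma \ref{FI} with $|I|=1$. For (c) with $g=1$, apply that lemma to the tree relations with two, three and four leaves in turn, with $I$ the set of colors of the leaves other than $v$. This shows that $\delta$ vanishes on the new labels of length one, two and three. The other $g$ follow by symmetry. In particular $Y_i(0)=0$.

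{\it Case $W=E$.} By Lemma \ref{trace}, $\codim Y_g(Z')\ge p^3\codim Z'$. Hence $\dim Z-\omega(Z')\ge2\codim Z'$, and so $\omega(Z')<\dim Z'$ if $Z'\neq Z$.

{\it Case $0\ne W\ne E$.} The invariant subspace $Y_c(Z')$ is $(\slw\otimes W_c)\oplus(1\otimes W_c')$ for some $W_c$ and $W_c'$. We have $\cE_c^1W_c\subseteq W$, by the computation \eqref{bracket}. By Lemma \ref{tensor}, $b\dim W_c\le\dim W$, and the inequality is strict for some $c$. Hence
\[
\omega(Z')\le(w^2-1)\Big(\dim W-\frac14\Big)+b^4+\epsilon b^4w^2<(w^2-1)\dim W\le\dim Z' .
\]

Now consider arbitrary subspaces. The function $\omega-\dim$ is $\Gamma$-invariant. It is supermodular, because $Y_i(-)$ preserves inclusions and intersections. So the subspaces maximizing it are closed under sums and intersections, and the largest one is invariant. By the above, the maximum is zero.

Call $Z'$ {\it tight} if $\omega(Z')=\dim Z'$. Let $Z'$ be a minimal nonzero tight subspace; we must show that $Z'=Z$. The sum of all minimal nonzero tight subspaces is tight and invariant, so it equals $Z$. Hence $Z=Z'\oplus Z''$, where $Z''$ is a sum of such subspaces and is therefore tight. Counting dimensions gives $Y_c=Y_c(Z')\oplus Y_c(Z'')$. The projections $e$ onto $Z'$ and $e_c$ onto $Y_c(Z')$ satisfy
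\[
e[u,y]=[u,e_cy]\qquad(u\in\Mw(\cE_c^1),\ y\in Y_c).
\]

Let $N\in\Mw(k)$ have rank one, let $\psi\in\cE^{n+1}_{[4]\setminus\{c\}}$, and put $y=e_c(N\psi)$. If $NN'=N'N=0$, then $[N'\varphi,y]=0$ for all $\varphi\in\cE_c^1$. By Lemma \ref{probe}(2), $N'y=yN'=0$. As this holds for all such $N'$, we get $y=Ne_N(\psi)$ for a linear map $e_N$. By linearity, $e_N$ is the same for two rank one matrices with a common image or a common kernel. So $e_c=1\otimes e_c'$ for a linear map $e_c'$.

Applying \eqref{bracket} in all bases of $k^w$, we see that $e$ acts on $\slw\otimes E$ as $1\otimes e'$, where $e'(\varphi\psi)=\varphi\,e'_c(\psi)$ for every $c$. By Lemma \ref{tensor}, the image of $e'$ is $0$ or $E$. So $Z'$ or $Z''$ contains $\slw\otimes E$. That subspace is then invariant, tight and nonzero, hence equal to $Z$. Since $Z'\neq0$, we conclude that $Z'=Z$.
\end{proof}

We recall the following theorem, which goes back to Cohn.

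\begin{fact}[{see \cite[Section 1]{IQS}}]\label{nc}
Let $Y$ and $Y'$ be vector spaces of the same finite dimension, and let $\cO\subseteq\Hom(Y,Y')$ be a subspace. If $\dim\cO U\ge\dim U$ for every subspace $U\subseteq Y$, then for some $d>0$ there is an isomorphism $Y^d\to Y'^d$ all of whose entries lie in $\cO$.
\end{fact}

Call a map from a direct sum of copies of the $Y_i$ to a power of $Z$ {\it admissible} if its entries lie in the operator spaces $\cO_i$.

\begin{lem}\label{schur}
Let $n$ be as in Proposition \ref{stable}, and let $\psi\colon Y_0^m\to Z^{s_0}$ be any linear map. Then, for all sufficiently large and divisible $d$, there is an admissible map
\[
Y_0^m\oplus\bigoplus_iY_i^{dm_i}\longrightarrow Z^{s_0}\oplus Z^d
\]
whose lower right block is invertible and has Schur complement $\psi$.
\end{lem}

\begin{proof}
Let $q$ be a common denominator of the $m_i$. Let $\cO$ be the space of admissible maps $\bigoplus Y_i^{qm_i}\to Z^q$. For a subspace $U$ of the source, we have $\cO U=Z'^q$ for some $Z'$, and $U\subseteq\bigoplus Y_i(Z')^{qm_i}$. So $\dim U\le q\,\omega(Z')\le\dim\cO U$. By Fact \ref{nc}, there is an admissible isomorphism $\sigma\colon\bigoplus Y_i^{d_0m_i}\to Z^{d_0}$ for some $d_0$.

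Let $\mathfrak A$ be the algebra of endomorphisms of $Z\oplus\bigoplus Y_i$ generated by the projections onto the summands, the spaces $\cO_i$, and the entries of $\sigma^{-1}$. A submodule has the form $Z'\oplus\bigoplus Y'_i$, with $Y_i'\subseteq Y_i(Z')$ and
\[
\dim Z'\le\sum m_i\dim Y_i'\le\omega(Z').
\]
By Proposition \ref{stable}, the submodule is zero or everything. By Burnside's theorem, $\mathfrak A$ is the full endomorphism algebra. So each entry of $\psi$ is a sum of products
\[
o_l\,\sigma_l\,o_{l-1}\cdots\sigma_1\,o_0,
\]
where the $o_j$ lie in the operator spaces and the $\sigma_j$ are entries of $\sigma^{-1}$.

Up to sign, such a product is the Schur complement of an admissible map. For its lower right block, take the block bidiagonal matrix with $l$ copies of $\sigma$ on the diagonal, and with the single entry $o_j$ in the $j$th subdiagonal block. Put $o_0$ and $o_l$ in the lower left and upper right blocks, respectively. (For $l=0$, put $o_0$ in the upper left block.) Taking the direct sum of the lower right blocks adds the Schur complements. Further copies of $\sigma$ may be adjoined without changing the Schur complement.
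\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an even integer $n_0\ge64$ such that Proposition \ref{stable} applies to $n=n_0$ and to $n=n_0+1$. By Proposition \ref{rigid}, there are relations $r^0_1,\dots,r^0_{s_0}$ of $\cL^0$, with $s_0\geq1$, that hold and induce an injection
\[
\chi_n\colon\Def_n(\cL^0)/\Mw(\cE_\emptyset^n)\longrightarrow Z^{s_0}
\]
for both values of $n$. By \eqref{dimdef}, its cokernel has dimension $mw^2=\dim Y_0^m$ for an integer $m\ge0$ independent of $n$. Choose an injection $\psi_n\colon Y_0^m\to Z^{s_0}$ whose image is complementary to that of $\chi_n$. Choose $d$ so that Lemma \ref{schur} applies to both maps $\psi_n$.

Let $\cL$ consist of $\cL^0$, of $m$ copies of the supplement (b), and of a further $dm_i$ copies of the $i$th supplement for every $i$. Put $s=s_0+d$ and $r_j^0=0$ for $j>s_0$. Consider all systems of relations
\[
r_j=r_j^0+\sum(\text{a relation of each copy of a supplement}),\qquad1\le j\le s.
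\]
All these relations hold, and the systems form an affine space that does not depend on $n$.

The complex $C_n$ is exact if and only if $\chi_n$, together with the admissible map given by the supplements, is an isomorphism onto $Z^s$. For the admissible map of Lemma \ref{schur} this is so, since the Schur complement of the combined map is the isomorphism $(\chi_n,\psi_n)$. Hence, for each $n\in\{n_0,n_0+1\}$, the complex $C_n$ is exact on a nonempty Zariski open subset of the affine space. Choose a system in the intersection of the two open sets, and apply Proposition \ref{reduce}.

The resulting ring $R$ fails (GARC). It fails (SAC) by \cite[Theorem 4.8]{CT}. Its other properties were noted in Section \ref{sec2}.
\end{proof}

\section{Consequences for (SAC) and (ARC)}\label{sec5}

Let $R$ be the ring of Theorem \ref{main}. We first see that the positive depth hypothesis in \cite[Corollary 2.6]{DKS} cannot be dropped, and that the descent theorem \cite[Theorem 1.3(1)]{DKS} has no converse.

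\begin{cor}\label{sharp}
The ring $R$ satisfies {\rm (SACC)} but not {\rm (SAC)}. The local homomorphism $k[x]/(x^2)\to R$ is flat, and its source satisfies {\rm (SAC)}.
\end{cor}

\begin{proof}
A local ring of depth zero is its own total quotient ring, so its modules of constant rank are free. Thus $R$ satisfies (SACC). The ring $k[x]/(x^2)$ is a complete intersection, so it satisfies (SAC) by \cite{AB}.
\end{proof}

The following answers the Noetherian case of both parts of \cite[Question 3.13]{DKS}. The reduction used in its proof is that of \cite[Remark 3.14]{DKS}.

\begin{cor}\label{ufd}
Let $d\ge2$. Then {\rm (SAC)} fails for some Noetherian local factorial domain of depth $d$, and for some Noetherian local ring of depth $d$ with an isolated singularity. The factorial domain satisfies {\rm (ARC)}.
\end{cor}

\begin{proof}
The ring $R'=R[[X_1,\dots,X_d]]$ has depth $d$ and fails (SAC), by \cite[Corollary 2.5]{DKS}. A complete local ring that contains a field and has depth at least two is the completion of a local factorial domain (\cite[Theorem 8]{H1}). It is also the completion of a local ring with an isolated singularity (\cite[Main Theorem]{H2}). Apply this to $R'$. A local ring satisfies (SAC) if and only if its completion does (\cite[Corollary 3.10]{DKS}), so both rings fail (SAC). Finally, every normal ring satisfies (ARC), by Kimura's theorem (\cite[Corollary 1.2]{Ki}).
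\end{proof}

Our construction has three limitations. The ring $R$ has dimension $64$ and depth zero, because the modules $\mathrm H_0(G_S)$ have different dimensions. Lemmas \ref{ops} and \ref{trace} need characteristic zero. And the argument gives the vanishing of $\Ext_R^i(M,M)$ only for large $i$. So the following remain unanswered here.

\begin{quest}\label{open}
\leavevmode
\begin{enumerate}[\rm(1)]
\item Does every Cohen-Macaulay, or every Gorenstein, local ring satisfy (SAC)?
\item Does every commutative local ring of prime characteristic satisfy (SAC)?
\item Does every commutative Noetherian ring satisfy (ARC)?
\end{enumerate}
\end{quest}

\end{document}
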